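\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\epsilon{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title{Stability of continuous cones\\ under mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous graphical cone has a unique evolution under
graphical mean curvature flow, and that this evolution is stable without
rescaling: perturbations of the cone that vanish at spatial infinity tend to
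zero uniformly for large times. No curvature condition is needed. For
Lipschitz cones, all derivatives converge as well, and we find the optimal
exponent of decay. For continuous cones, even mean convex ones, the gradient
need not converge uniformly. The proof is based on weighted integral estimates.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of entire solutions to
\begin{equation}\label{mcf}
\dot u=W_u\dv\left(\frac{Du}{W_u}\right)=a^{ij}(Du)\,u_{ij},
\end{equation}
where $W_u=\sqrt{1+|Du|^2}$ and
$a^{ij}(p)=\delta^{ij}-p^ip^j/(1+|p|^2)$. The graphs of $u(\cdot,t)$ then move
by mean curvature. We assume that $u_0=u(\cdot,0)$ satisfies
\begin{equation}\label{close}
u_0(x)-k(x)\to0\quad\text{as}\quad|x|\to\infty
\end{equation}
for a function $k$ which is positively homogeneous of degree one, and ask
whether $u$ approaches the solution that starts from $k$.

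\begin{definition}
A \emph{cone} is a continuous function $k:\R^n\to\R$, $n\ge1$, with
$k(\sigma x)=\sigma k(x)$ for all $\sigma>0$. We put
$\|k\|=\max_{|x|=1}|k(x)|$. A \emph{solution} is a function
$u\in C^\infty(\R^n\times(0,\infty))\cap C^0(\R^n\times[0,\infty))$ that
satisfies \eqref{mcf}. No growth condition is imposed on $u$.
\end{definition}

The answer is affirmative for every cone.

\begin{theorem}\label{main}
Let $k$ be a cone.
\begin{enumerate}[(i)]
\item There is exactly one solution $U$ with $U(\cdot,0)=k$. It is
homothetically expanding: $U(x,t)=\sqrt t\,P(x/\sqrt t)$, where $P=U(\cdot,1)$.
\item Every solution $u$ whose initial data fulfill \eqref{close} satisfies
$$\sup_{\R^n}|u(\cdot,t)-U(\cdot,t)|\to0\quad\text{as}\quad t\to\infty.$$
\item For such $u$ and all $i\ge1$ and $\rho>0$, we have
$t^{i/2}|D^i(u-U)|\to0$ as $t\to\infty$, uniformly on $\{|x|\le\rho\sqrt t\}$.
If $k$ is Lipschitz, this convergence is uniform on $\R^n$.
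\end{enumerate}
\end{theorem}

J. Clutterbuck and O. Schn\"urer \cite[Theorem 1.3]{CS} proved that $u-U$ and
all its derivatives tend to zero uniformly under four further assumptions. The
cone is smooth outside the origin, its mean curvature $H[k]$ is non-negative,
it lies above a linear function, and, if $n\ge3$, it satisfies
$|A|^2(p)<(\frac{n-2}2)^2|p|^{-2}$ wherever $H[k]=0$. Theorem \ref{main} gives
their conclusion for all Lipschitz cones. They also conjectured that their
theorem extends to continuous cones. Part (ii) confirms this for $u-U$ itself,
even without mean convexity. For the derivatives the extension is false, so the
restriction in (iii) cannot be dropped.

\begin{theorem}\label{example}
For $n\ge2$, there are a cone $k$ and a solution $u$ fulfilling \eqref{close}
such that $\sup_{\R^n}|D(u-U)(\cdot,t)|=\infty$ for every $t>0$. The cone lies
above a linear function and, if $n\ge3$, satisfies $H[k]\ge0$ in the viscosity
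sense.
\end{theorem}

For Lipschitz cones, we also determine the speed of convergence. Write
$\jb x=\sqrt{1+|x|^2}$, $X=(y,P(y))$ and
\begin{equation}\label{lambda}
m=\frac{e^{|X|^2/4}}{W_P},\qquad
\lambda=\inf_{0\ne\phi\in C^\infty_c(\R^n)}
\frac{\int m\,a^{ij}(DP)\phi_i\phi_j\,dy}{\int m\,\phi^2\,dy}.
\end{equation}
The substitution $\phi\mapsto\phi/W_P$ identifies $\lambda$ with the bottom of
the spectrum of $-(\Delta+\frac12X\cdot\nabla+|A|^2)$ on $\graph P$. For
hyperplanes, $\lambda=n/2$.

\begin{theorem}\label{rates}
Let $k$ be a Lipschitz cone. Then $\lambda>0$. If $u$ is a solution with
$|u_0-k|\le C\jb x^{-\alpha}$, $\alpha>0$, then for $t\ge2$
$$\sup_{\R^n}|u(\cdot,t)-U(\cdot,t)|\le C'
\begin{cases}t^{-\min\{\lambda,\alpha/2\}}&\text{if }\alpha\ne2\lambda,\\
t^{-\lambda}\log t&\text{if }\alpha=2\lambda.\end{cases}$$
Both exponents are optimal. For large $t$ and some $c'>0$, the left-hand side
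is at least $c't^{-\lambda}$ if $u_0\ge k$ and $u_0\not\equiv k$, and at least
$c't^{-\alpha/2}$ if $u_0-k\ge c\jb x^{-\alpha}$ with $c>0$.
\end{theorem}

Convergence to expanding solutions after rescaling goes back to K. Ecker and
G. Huisken \cite{EH89} and N. Stavrou \cite{St}. Without rescaling, the closest
results we know are those of \cite{CS} and their anisotropic versions, due to
A. Cesaroni, H. Kr\"oner and M. Novaga \cite{CKN}, for hyperplanes and strictly
mean convex $C^2$-cones. B. Lambert and O. Schn\"urer \cite{LS} study a stronger
notion of stability, in expander coordinates, which can fail. Part (i) of
Theorem \ref{main} is well known for Lipschitz cones. Uniqueness for \eqref{mcf}
is also known under polynomial bounds on the initial gradient \cite{BBBL}, for
data that are convex at infinity \cite{BCL}, and for $n=1$, under rotational
symmetry, or for proper graphs with a lower curvature bound \cite{DaS}. These
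results do not cover general continuous cones.

Let us outline the proof. Without mean convexity, time translates of $U$ are no
longer barriers. Without a Lipschitz bound, \eqref{mcf} is not uniformly
parabolic. What survives is that the gradient of $P$ is at most $e^{o(|y|^2)}$,
see Section \ref{prelim}, and the weight $e^{|y|^2/4}$ outgrows such factors. In
Section \ref{unique}, an exponential test function shows that $P$ depends on $k$
in a Lipschitz way, with a constant that involves no modulus of continuity of
$k$. This gives uniqueness and reduces stability to perturbations that are
compactly supported at a positive time.

We treat those in Section \ref{compact} by means of the relative expander
entropy. This quantity was proposed by T. Ilmanen and developed for regular cones
by A. Deruelle and F. Schulze \cite{DeS} and by J. Bernstein and L. Wang
\cite{BW}, who use a calibration and prove a monotonicity formula. We write it as
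the integral of a non-negative density, in the spirit of \cite{FHLS}, and
localize it as in uniqueness proofs for the heat equation \cite{Gr}.
Monotonicity alone does not control the unrescaled difference. The missing factor
of $t$ comes from a second, modified functional. Theorem \ref{rates} is proved in
Section \ref{ratesec}, and Theorem \ref{example} in the appendix.

\section{Comparison and Interior Estimates}\label{prelim}

We use the following known facts. Balls $B_r$ are centered at the origin.
\begin{enumerate}[(A)]
\item For Lipschitz initial data, there is a solution with
$|D^iu|\le C_it^{(1-i)/2}$ for $i\ge1$, where $C_i$ depends only on $n$, $i$ and
the Lipschitz constant \cite{EH89,EH91}. We call it a \emph{Lipschitz solution}.
Where $u_0$ is smooth, it is smooth up to $t=0$, with local estimates.
\item Comparison with spheres shows that every solution satisfies
$$\inf_{B_\rho(x)}u_0-\rho\le u(x,t)\le\sup_{B_\rho(x)}u_0+\rho
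\quad\text{for }2nt<\rho^2.$$
\item By T. Colding and W. Minicozzi \cite[Theorem 1]{CM}, for $s,r>0$ and
$c\in\R$,
$$\log|Du|\left(x,s+\tfrac{r^2}{4n}\right)\le C(n)\Big(1+r^{-1}
\sup_{B_{r\sqrt{2n+1}}(x)}|u(\cdot,s)-c|\Big)^2.$$
\item By \cite[Section 3]{EH91}, for $0<s<t$,
$$|A|^2(x,t)\le C(n)\left(1+\tfrac1{t-s}\right)
\sup_{B_1(x)\times[s,t]}W_u^4.$$
Local gradient bounds also imply interior bounds on all higher derivatives.
\end{enumerate}
In particular, locally bounded families of solutions are precompact in
$C^\infty_{loc}$ for $t>0$.

Let $\tilde u$ be a Lipschitz solution and $u$ any solution. The map
$p\mapsto a(p)$ is globally Lipschitz. Hence $w=\pm(u-\tilde u)$ solves
\begin{equation}\label{lin}
\dot w=a^{ij}(Du)w_{ij}+b\cdot Dw,\qquad|b|\le\beta/\sqrt t,
\end{equation}
where $\beta$ depends only on $n$ and the Lipschitz constant of
$\tilde u(\cdot,0)$.

\begin{lemma}\label{comp}
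Let $\Omega=\R^n$ or $\Omega=\R^n\setminus\overline B_R$. Let $\psi$ be a
classical supersolution to \eqref{lin}, continuous up to $t=0$, with
$|\psi|\le C\jb x$ for $t\le T$. If $w\le\psi$ on the parabolic boundary of
$\Omega\times(0,T]$, then $w\le\psi$ in $\Omega\times(0,T]$.
\end{lemma}
\begin{proof}
By (B), we have $w\le C\jb x$ for $t\le T$. As $0\le a\le I$, the function
$(1+|x|^2+2nt)e^{2\beta\sqrt t}$ is a supersolution. Add a small multiple of it
to $\psi$ and apply the maximum principle on large bounded cylinders.
\end{proof}

Besides constants, we will use the supersolutions
\begin{equation}\label{supers}
\sqrt{|x|^2+2nt}+2\beta\sqrt t\qquad\text{and}\qquad
\pm\jb x^{-\alpha}e^{\pm C(t+\sqrt t)},\quad C=C(n,\alpha,\beta).
\end{equation}
By Lemma \ref{comp}, the solution $U_k$ starting from a Lipschitz cone $k$ is
unique. It is therefore homothetically expanding, and it is monotone in $k$. We
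write $P_k=U_k(\cdot,1)$.

The next lemma exploits the continuity of $k$.

\begin{lemma}\label{growth}
Let $k$ be a cone and $U$ a solution with $U(\cdot,0)=k$. Let $v$ be smooth and
solve \eqref{mcf} for $t\ge\frac12$, with $|v-U|\le M$. Then for every
$\delta>0$
$$|Dv(x,1)|+|D^2v(x,1)|\le C(n,k,M,\delta)\,e^{\delta|x|^2}.$$
\end{lemma}
\begin{proof}
As $k$ is homogeneous and uniformly continuous on $B_2$, its oscillation over
$B_\rho(x)$ is $o(|x|)$ as $|x|\to\infty$, for each fixed $\rho$. By (B), the same
holds for the oscillation of $v$ over $B_\rho(x)\times[\frac12,1]$. Now (C) with
$r=1$ gives $\log W_v\le o(|x|^2)$ on $B_1(x)\times[\frac34,1]$. The claim follows
from (D) and $|D^2v|\le W_v^3|A|$.
\end{proof}

\section{Uniqueness of Expanding Solutions}\label{unique}

The profile $P$ of a homothetically expanding solution satisfies
\begin{equation}\label{expander}
\dv\left(\frac{DP}{W_P}\right)+\frac{y\cdot DP-P}{2W_P}=0.
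\end{equation}
Let $a=a(DP)$. A variation $\phi$ of $P$ changes $DP/W_P$ by $aD\phi/W_P$ and
$1/W_P$ by $-DP\cdot aD\phi/W_P$. So, with $m$ as in \eqref{lambda}, the
linearization of \eqref{expander} is
\begin{equation}\label{L}
L\phi=\tfrac12\phi,\qquad\text{where}\quad L\phi:=m^{-1}\dv(m\,aD\phi).
\end{equation}
The point of the following estimate is that its constant depends only on $n$.

\begin{lemma}\label{key}
Let $P$ solve \eqref{expander}, and let $\phi\in C^2(\R^n)$ solve \eqref{L} with
$\phi-\frac12|y|$ bounded above. Then
$$\int_{\R^n}\frac{(\phi-|X|-2)_+}{W_P}\,dy\le C(n).$$
\end{lemma}
\begin{proof}
Set $r=|X|$, $q=\phi-r$ and $p=(D\phi\cdot aD\phi)^{1/2}$. Since $a$ is the inverse
of the induced metric, $Dr\cdot aDr\le1$ almost everywhere. Choose a smooth
function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[\frac32,\infty)$ and
$0\le\chi'\le4$. Define
$$\Theta=\phi\left(\tfrac34\phi-r-1\right),\qquad\zeta=e^\Theta\chi(q).$$
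The function $\zeta$ is Lipschitz, and it has compact support because
$q\to-\infty$ at infinity. We have $D\Theta=(\frac12\phi+q-1)D\phi-\phi Dr$, and
$\phi\ge1$ on the support of $\zeta$. Testing \eqref{L} with $\zeta$ gives
\begin{align*}
0&=\int m\left(D\zeta\cdot aD\phi+\tfrac12\phi\zeta\right)\\
&\ge\int me^\Theta\Big(\chi(q)\left[\tfrac12\phi\,(p-1)^2+(q-1)p^2\right]
+\chi'(q)(p^2-p)\Big).
\end{align*}
The square bracket is non-negative for $q\ge1$. For $q\ge2$, it is at least
$(p-1)^2+p^2\ge\frac12$. Moreover, $\chi'(q)(p^2-p)\ge-1$. Hence
$$\frac12\int_{\{q\ge2\}}\frac{e^{\Theta+r^2/4}}{W_P}
\le\int_{\{1\le q\le3/2\}}\frac{e^{\Theta+r^2/4}}{W_P}.$$
Substituting $\phi=r+q$, we find
$$\Theta+\tfrac14r^2=r\left(\tfrac12q-1\right)+q\left(\tfrac34q-1\right).$$
This is at least $q/2$ if $q\ge2$, and at most $1-|y|/4$ if $1\le q\le\frac32$.
The claim follows, as $W_P\ge1$ and $e^{q/2}\ge q$.
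\end{proof}

\begin{proposition}\label{lip}
If $k$ and $k'$ are Lipschitz cones with $\|k\|,\|k'\|\le K$, then
$$\int_{B_R}|P_k-P_{k'}|\le C(n,K,R)\,\|k-k'\|.$$
\end{proposition}
\begin{proof}
Let $d=\|k-k'\|\le2K$, and let $P_s$ be the profile for the cone $k+s|x|$,
$|s|\le d$. Both $P_k$ and $P_{k'}$ lie between $P_{-d}$ and $P_d$. By Lemma
\ref{comp} and \eqref{supers}, for $h>0$
$$0\le\phi_h:=\frac{P_{s+h}-P_s}{2h}\le\tfrac12|y|+C_k,$$
where $C_k$ may depend on the Lipschitz constant of $k$. In particular,
$P_{s+h}\to P_s$ as $h\downarrow0$, and by (A) this convergence is locally smooth.
The $\phi_h$ thus solve linear elliptic equations whose coefficients converge
locally smoothly to those of \eqref{L} for $P=P_s$. By Schauder estimates, every
sequence $h\downarrow0$ has a subsequence along which $\phi_h$ converges in
$C^2_{loc}$ to a function $\phi$ as in Lemma \ref{key}.

By (B) and (C), $|P_s|$ and $W_{P_s}$ are bounded on $B_R$ in terms of $n$, $K$
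and $R$. So Lemma \ref{key} gives $\int_{B_R}\phi\le C(n,K,R)$. Therefore the upper
right Dini derivative of the continuous function $s\mapsto\int_{B_R}P_s$ is at
most $2C(n,K,R)$. Integrating from $-d$ to $d$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 1st part:]
We prove (i). Choose Lipschitz cones $k_j^-\uparrow k$ and $k_j^+\downarrow k$
with $\|k_j^\pm-k\|\to0$, and let $U_j^\pm$ be their evolutions. These sequences
are monotone, and $U_j^-\le U_j^+$. For $t>0$, they converge locally smoothly to
homothetically expanding solutions of \eqref{mcf}. By Proposition \ref{lip}, the
two limits coincide. Call the limit $U$. Since $U_j^-\le U\le U_j^+$, it is
continuous up to $t=0$, with initial data $k$. By Lemma \ref{comp}, any other
solution starting from $k$ lies between $U_j^-$ and $U_j^+$ for all $j$, and hence
equals $U$.
\end{proof}

Applying Lemma \ref{comp} to $U_j^+$ and letting $j\to\infty$, we also obtain

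\begin{corollary}\label{compU}
Let $u$ be a solution, $c\in\R$, and $\Omega$ as in Lemma \ref{comp}. If
$u\le U+c$ on the parabolic boundary of $\Omega\times(0,T]$, then $u\le U+c$ in
$\Omega\times(0,T]$.
\end{corollary}

\section{Compactly Supported Perturbations}\label{compact}

Let $k$, $U$ and $U_j^+$ be as above. Fix $t_0>0$ and $\eta\in C^\infty_c(\R^n)$
with $0\le\eta\le M$. Let $v_j$ be the Lipschitz solution for $t\ge t_0$ with
$v_j(\cdot,t_0)=U_j^+(\cdot,t_0)+\eta$. By Lemma \ref{comp}, the $v_j$ decrease in
$j$, and $U_j^+\le v_j\le U_j^++M$. For $t>t_0$, they converge locally smoothly to
a solution $v$ of \eqref{mcf} with $U\le v\le U+M$. The aim of this section is

\begin{proposition}\label{decay}
We have $\sup_{\R^n}(v-U)(\cdot,t)\to0$ as $t\to\infty$.
\end{proposition}

By scaling, we may assume that $t_0=1$. Constants may now depend on $n$, $k$ and
$\eta$. We use the similarity variables
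\begin{equation}\label{simvar}
V(y,\tau)=e^{-\tau/2}v(e^{\tau/2}y,e^\tau),\qquad w=V-P,\qquad
\bar w=e^{\tau/2}w.
\end{equation}
Thus $0\le\bar w\le M$, and we have to show that $\bar w\to0$ uniformly. The
function $V$ solves
\begin{equation}\label{rescaled}
\frac{V_\tau}{W_V}=\dv\left(\frac{DV}{W_V}\right)+\frac{y\cdot DV-V}{2W_V}.
\end{equation}
Apply Lemma \ref{growth} to $U$ and to $e^{-\tau/2}v(e^{\tau/2}x,e^\tau t)$. For
every $\delta>0$, we get
\begin{equation}\label{subgauss}
W_P+W_V+|D^2P|+|D^2V|\le C_\delta e^{\delta|y|^2}\quad\text{for }\tau\ge1.
\end{equation}

Define $d\mu=e^{|y|^2/4}W_P^{-1}dy$ and
\begin{gather*}
G=e^{(|y|^2+V^2)/4},\qquad N=\frac{DV}{W_V}-\frac{DP}{W_P},\qquad
Q=W_V-\frac{1+DV\cdot DP}{W_P},\\
f=\frac1{W_P}\int_P^V(z-P)\,e^{(|y|^2+z^2)/4}\,dz,\qquad
\E=GQ+\tfrac12f,\qquad\D=\frac{GV_\tau^2}{W_V}.
\end{gather*}
Here $\E$ is the density of the relative entropy. In terms of the upward unit
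normals, $Q=\frac12W_V|\nu_V-\nu_P|^2$. We have
\begin{equation}\label{alg}
W_V|N|^2\le2Q,\qquad Dw\cdot N=\left(1+\frac{W_P}{W_V}\right)Q\ge Q,\qquad
f\ge\frac{w^2e^{|y|^2/4}}{2W_P}.
\end{equation}
Equations \eqref{expander} and \eqref{rescaled} give
$$\dv N+\tfrac12y\cdot N=\frac{V_\tau}{W_V}+\frac V{2W_V}-\frac P{2W_P}.$$
Since $DG=\frac12G(y+VDV)$ and $DV\cdot N=Q-W_V^{-1}+W_P^{-1}$, it follows that
\begin{equation}\label{divGN}
\dv(GN)=G\left(\frac{V_\tau}{W_V}+\frac{VQ}2+\frac w{2W_P}\right).
\end{equation}
Furthermore, $G_\tau=\frac12GVV_\tau$, $Q_\tau=N\cdot DV_\tau$ and
$f_\tau=GwV_\tau/W_P$. Together with \eqref{divGN}, these yield
\begin{equation}\label{Eevol}
\E_\tau=\dv(GV_\tau N)-\D.
\end{equation}

\begin{lemma}\label{entropy}
For all $\tau>0$, we have $\int\E\,dy\le C$. In particular, $\int w^2d\mu\le C$.
\end{lemma}
\begin{proof}
We first consider the density $\E$ formed from $v_j$ and $U_j^+$, for which
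\eqref{alg} and \eqref{Eevol} hold as well. These solutions are smooth for
$t\ge1$ and have bounded gradients. Hence $\E\le C_je^{C_j|y|^2}$ for all
$\tau\ge0$. For a Lipschitz function $\psi$ with compact support in space,
\eqref{Eevol}, \eqref{alg} and Young's inequality give
$$\frac d{d\tau}\int\psi^2\E\le2\int\left(\psi\psi_\tau+|D\psi|^2\right)\E.$$
Let $\theta=1/(16C_j)$, $\sigma\ge0$ and $l>0$. For $\tau\in[\sigma,\sigma+\theta]$,
take
$$\psi=\chi e^\xi,\qquad\xi=-\frac{(|y|-l)_+^2}{8(\sigma+2\theta-\tau)}.$$
Here $\chi(y)$ is a compactly supported cutoff function with $0\le\chi\le1$,
$\chi=1$ on $B_\rho$ and $|D\chi|\le1/\rho$. As $\xi_\tau+2|D\xi|^2=0$, the
right-hand side above is at most $4\int e^{2\xi}|D\chi|^2\E$. This tends to zero as
$\rho\to\infty$, because $2\xi\le-2C_j(|y|-l)_+^2$. We conclude that
$\int_{B_l}\E(\cdot,\tau)\le\int\E(\cdot,\sigma)$. Letting $l\to\infty$ and
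iterating, we obtain $\int\E(\cdot,\tau)\le\int\E(\cdot,0)$ for all $\tau\ge0$.

The function $\E(\cdot,0)$ vanishes outside the support of $\eta$, and it is
bounded independently of $j$ by (B) and (C). The claim follows from Fatou's lemma
as $j\to\infty$.
\end{proof}

Although the equation may degenerate at infinity, integral bounds imply
pointwise bounds.

\begin{lemma}\label{mean}
For $y_0\in\R^n$ and $\tau_0\ge2$, we have
$$\bar w(y_0,\tau_0)^2\le Ce^{-|y_0|^2/8}
\int_{\tau_0-1}^{\tau_0}\int_{B_1(y_0)}\bar w^2\,d\mu\,d\tau.$$
\end{lemma}
\begin{proof}
By \eqref{expander} and \eqref{rescaled},
$$\bar w_\tau=a^{ij}(DP)\bar w_{ij}+b\cdot D\bar w,\qquad
|b|\le C(n)|D^2V|+\tfrac12|y|.$$
By \eqref{subgauss}, $W_P$, $|D^2P|$ and $|b|$ are bounded on
$B_1(y_0)\times[1,\infty)$ by some $\Lambda=C_\delta e^{\delta|y_0|^2}\ge1$. Let
$a_0=a(DP(y_0))$, so that $\Lambda^{-2}I\le a_0\le I$ and $\det a_0\ge\Lambda^{-2}$.
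Substitute
$$y=y_0+\rho\,a_0^{1/2}y',\qquad\tau=\tau_0+\rho^2\tau',\qquad
\rho=c(n)\Lambda^{-3}.$$
The new leading coefficient $a_0^{-1/2}a(DP)a_0^{-1/2}$ equals $I$ at $y'=0$. If
$c(n)$ is small, it is $\frac12$-Lipschitz on $B_1$, and the new drift is bounded
by $1$. So the new equation can be written in divergence form, with structure
constants depending only on $n$. Moser's local maximum principle
\cite[Chapter VI]{Li} bounds $\bar w(y_0,\tau_0)^2$ by $C(n)$ times the integral of
$\bar w^2$ over $B_1\times(-1,0)$. In the original variables, this gives
$$\bar w(y_0,\tau_0)^2\le C(n)\Lambda^{3n+7}
\int_{\tau_0-1}^{\tau_0}\int_{B_1(y_0)}\bar w^2\,dy\,d\tau.$$
On $B_1(y_0)$, we have $dy\le\Lambda e^{-(|y_0|-1)_+^2/4}d\mu$. It remains to choose
$\delta=\delta(n)$ small.
\end{proof}

Lemmas \ref{entropy} and \ref{mean} imply that $w\le Ce^{-|y|^2/16}$ for
$\tau\ge2$. We also know that $w\le Me^{-\tau/2}$. Therefore
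$w\le Ce^{-\tau/4-|y|^2/32}$. Next we use the interpolation inequality
$$|Dw(y)|^2\le C\sup_{B_1(y)}w\cdot\sup_{B_1(y)}\left(w+|D^2w|\right),$$
together with \eqref{subgauss} and $|V|+|P|\le C\jb y$. We obtain, on all of $\R^n$,
\begin{equation}\label{small}
|Dw|+(|V|+|P|)\,w\le\gamma(\tau):=C_1e^{-\tau/8}\quad\text{for }\tau\ge2.
\end{equation}
Fix $\tau_1\ge2$ with $\gamma(\tau_1)\le\frac14$. We can now improve Lemma
\ref{entropy} by the factor $e^\tau$.

\begin{lemma}\label{improved}
We have
$$\sup_{\tau\ge\tau_1}\int\bar w^2\,d\mu
+\int_{\tau_1}^\infty e^\tau\int GQ\,dy\,d\tau<\infty.$$
\end{lemma}
\begin{proof}
Let $\tau\ge\tau_1$ and $h=Gw^2/(2W_P)$. By \eqref{small}, we have
$|z^2-V^2|\le2\gamma$ for $P\le z\le V$. Hence
$e^{-\gamma/2}f\le h\le e^{\gamma/2}f$. Multiplying \eqref{divGN} by $w$ and using
\eqref{alg} and \eqref{small}, we get
$$\frac{GwV_\tau}{W_V}=\dv(wGN)-G\,Dw\cdot N-\tfrac12GwVQ-h
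\le\dv(wGN)-\tfrac34GQ-h.$$
Since $|W_V-W_P|\le\gamma$ and $W_V,W_P\ge1$, we also have
$$\left|f_\tau-\frac{GwV_\tau}{W_V}\right|
\le\gamma\,\frac{Gw|V_\tau|}{\sqrt{W_VW_P}}\le\gamma h+\tfrac12\gamma\D.$$
As $(1-\gamma)e^{-\gamma/2}\ge1-2\gamma$, it follows that
$$f_\tau\le\dv(wGN)-\tfrac34GQ-(1-2\gamma)f+\tfrac12\gamma\D.$$
To absorb the last term, set
$\Phi=f+\gamma\E=(1+\frac\gamma2)f+\gamma GQ$. From \eqref{Eevol}, $\gamma'<0$ and
$(1-3\gamma)\Phi\le(1-2\gamma)f+\frac14GQ$, we deduce that
\begin{equation}\label{Phi}
\Phi_\tau+(1-3\gamma)\Phi+\tfrac12GQ
\le\dv\big((w+\gamma V_\tau)GN\big)-\tfrac12\gamma\D.
\end{equation}

Multiply \eqref{Phi} by $\chi^2$, where $\chi$ is the cutoff function from the
proof of Lemma \ref{entropy} and $\rho\ge1$. By \eqref{alg} and $W_P\le2W_V$,
\begin{align*}
2\chi|D\chi|\,Gw|N|&\le2\rho^{-1}(2h+GQ),\\
2\chi|D\chi|\,\gamma G|V_\tau||N|&\le\tfrac12\gamma\chi^2\D+4\gamma\rho^{-2}GQ.
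\end{align*}
So the right-hand side of \eqref{Phi} contributes at most
$C\rho^{-1}\int\E\le C/\rho$. We integrate in time with the factor
$\kappa(\tau)=\exp\int_{\tau_1}^\tau(1-3\gamma)$ and let $\rho\to\infty$. The result
is
$$\kappa(\tau)\int\Phi(\cdot,\tau)+\frac12\int_{\tau_1}^\tau\kappa\int GQ
\le\int\Phi(\cdot,\tau_1)\le C.$$
Since $\gamma$ is integrable, $\kappa\ge ce^\tau$. The claim now follows from
$\Phi\ge f$ and \eqref{alg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}:]
By Lemmas \ref{mean} and \ref{improved}, we have $\bar w\le Ce^{-|y|^2/16}$ for
$\tau\ge\tau_1+1$. So it suffices to prove that $\bar w\to0$ locally uniformly.

Let $0<\rho<\rho'$. By \eqref{subgauss}, we have $dy\le C\,d\mu$ on $\R^n$, and
$|D\bar w|^2\le C(\rho')e^\tau GQ$ on $B_{\rho'}$. The Poincar\'e inequality on
$B_{\rho'}$ thus gives
$$\int_{B_\rho}\bar w^2\,dy\le C\left(\frac\rho{\rho'}\right)^n\int\bar w^2\,d\mu
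+C(\rho')\,e^\tau\int GQ\,dy.$$
Integrate this over $[\tau_0-1,\tau_0]$. Let first $\tau_0\to\infty$ and then
$\rho'\to\infty$. By Lemma \ref{improved},
$\int_{\tau_0-1}^{\tau_0}\int_{B_\rho}\bar w^2\to0$. Lemma \ref{mean} turns this
into locally uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2nd part:]
We prove (ii). Let $\epsilon>0$, and choose $R$ such that $u_0\le k+\epsilon$ for
$|x|\ge R$. As $u$ and $U$ are continuous, there is $t_0>0$ such that
$u\le U+2\epsilon$ on $\partial B_R\times[0,t_0]$. By Corollary \ref{compU}, we get
$u(\cdot,t_0)\le U(\cdot,t_0)+2\epsilon$ outside $B_R$. Hence there is a
non-negative $\eta\in C^\infty_c(\R^n)$ with
$$u(\cdot,t_0)-2\epsilon\le U(\cdot,t_0)+\eta\le U_j^+(\cdot,t_0)+\eta
\quad\text{on }\R^n.$$
Lemma \ref{comp} gives $u-2\epsilon\le v_j$ for $t\ge t_0$, and so
$u-2\epsilon\le v$. By Proposition \ref{decay},
$\limsup_{t\to\infty}\sup_{\R^n}(u-U)\le2\epsilon$. The lower bound follows by
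considering $-u$ and $-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 3rd part:]
We prove (iii). By Corollary \ref{compU}, $|u-U|\le\sup|u_0-k|$. For $\sigma\ge1$,
let $u^\sigma(x,t)=\sigma^{-1}u(\sigma x,\sigma^2t)$. By (B)--(D), all derivatives
of $u^\sigma$ and $U$ of positive order are bounded on
$B_{\rho+1}\times[\frac12,1]$, independently of $\sigma$. If $k$ is Lipschitz, its
oscillation over unit balls is bounded, and these bounds hold on
$\R^n\times[\frac12,1]$. On the respective sets, $\sigma(u^\sigma-U)$ solves a
linear uniformly parabolic equation whose coefficients have uniformly bounded
derivatives. Interior Schauder estimates yield
\begin{equation}\label{schauder}
t^{i/2}|D^i(u-U)(x,t)|\le C\sup_{\R^n\times[t/2,t]}|u-U|\quad\text{for }t\ge1.
\end{equation}
This holds for $|x|\le\rho\sqrt t$ in general, and for all $x$ if $k$ is Lipschitz.
Now apply (ii).
\end{proof}

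\section{Decay Rates}\label{ratesec}

In this section, $k$ is a Lipschitz cone. Linearizing \eqref{expander} in
non-divergence form, we see that
$$L=a^{ij}(DP)D_{ij}+\left(\tfrac12y+b_0\right)\cdot D,\qquad
b_0=P_{ij}\,(D_pa^{ij})(DP).$$
By (A), $L$ is uniformly elliptic, and $a(DP)$ and $b_0$ are bounded together with
their derivatives.

\begin{lemma}
We have $\lambda>0$, and there is a smooth $\varphi>0$ with
$L\varphi=-\lambda\varphi$. The functions $\varphi$, $D\varphi$ and $D^2\varphi$
decay faster than any power of $|y|$.
\end{lemma}
\begin{proof}
We have $L|y|^2\ge\frac12|y|^2-C$. Multiplying by $m\phi^2$ and integrating by parts,
we get $\int m|y|^2\phi^2\le C\int m(\phi^2+|D\phi|^2)$ for $\phi\in C^\infty_c$. So
the completion of $C^\infty_c$ in the norm on the right embeds compactly into
$L^2(m\,dy)$, and the infimum in \eqref{lambda} is attained at some $\varphi\ge0$.
By the strong maximum principle, $\varphi>0$. As $\int m=\infty$, $\varphi$ is not
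constant, and hence $\lambda>0$. The decay follows from $\int m\varphi^2<\infty$,
$m\ge ce^{|y|^2/4}$, and elliptic estimates on balls of radius $1/\jb y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}:]
Define $V$, $w$ and $\bar w$ by \eqref{simvar}, with $u$ in place of $v$. By
\eqref{schauder}, $|Dw|\le Ce^{-\tau/2}$ for $\tau\ge0$. Hence
$\bar w_\tau=L_\tau\bar w$, where $L_\tau$ is an elliptic operator without zeroth
order term whose coefficients differ from those of $L$ by $O(e^{-\tau/2})$,
uniformly in $y$. The drift grows at most linearly, so the maximum principle holds
for bounded sub- and supersolutions.

The functions $\psi_\alpha=\jb y^{-\alpha}$ satisfy
$L_\tau\psi_\alpha=-\frac\alpha2\psi_\alpha+O(\psi_{\alpha+1})$. For
$\psi=\psi_\alpha+\psi_{\alpha+1/2}$, it follows that
$L_\tau\psi\le-\frac\alpha2\psi$ outside a fixed ball. So there is $C_0=C_0(\alpha)$
with
\begin{equation}\label{two}
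L_\tau\psi\le-\tfrac\alpha2\psi+C_0\varphi,\qquad
|L_\tau\varphi+\lambda\varphi|\le C_0e^{-\tau/2}\psi.
\end{equation}

\emph{Upper bound.} By Lemma \ref{comp} and \eqref{supers},
$|\bar w(\cdot,0)|\le C\psi$. Let $Y=(Y_1,Y_2)\ge0$ solve
$$Y_1'=-\lambda Y_1+C_0Y_2,\qquad Y_2'=-\tfrac\alpha2Y_2+C_0e^{-\tau/2}Y_1,\qquad
Y(0)=(0,C).$$
By \eqref{two}, $Y_1\varphi+Y_2\psi$ is a supersolution, and therefore it bounds
$|\bar w|$. Put $\varrho(\tau)=e^{-\min\{\lambda,\alpha/2\}\tau}$ if
$\alpha\ne2\lambda$, and $\varrho(\tau)=(1+\tau)e^{-\lambda\tau}$ otherwise. The
constant coefficient part of the system is triangular, and its fundamental matrix
is $O(\varrho)$. We have $\varrho(\tau-s)\varrho(s)\le(1+s)\varrho(\tau)$, so
Duhamel's formula gives
$$\frac{|Y(\tau)|}{\varrho(\tau)}\le C+C\int_0^\tau(1+s)e^{-s/2}
\frac{|Y(s)|}{\varrho(s)}\,ds.$$
By Gronwall's lemma, $|Y|\le C\varrho$. This is the asserted bound.

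\emph{First lower bound.} Let $u_0\ge k$ and $u_0\not\equiv k$. Then $\bar w>0$ by
the strong maximum principle. Use \eqref{two} with $\alpha$ replaced by
$2\lambda+2$. It shows that
$$e^{-\lambda\tau}\left(1+e^{-\tau/4}\right)\varphi
-4C_0e^{-(\lambda+1/2)\tau}\psi$$
is a subsolution for $\tau\ge\tau_2$, if $\tau_2$ is large. At $\tau=\tau_2$, it is
negative outside a compact set. So a small positive multiple of it stays below
$\bar w$. Hence $\bar w(0,\tau)\ge c'e^{-\lambda\tau}$ for large $\tau$.

\emph{Second lower bound.} Let $u_0-k\ge c\jb x^{-\alpha}$. By Lemma \ref{comp} and
\eqref{supers}, $\bar w>0$ and $\bar w(\cdot,0)\ge c'\psi_\alpha$. For large $K$, the
function $e^{-\alpha\tau/2}(\psi_\alpha-K\psi_{\alpha+1/2})$ is a subsolution on the
set $\{\jb y>K^2\}$ where it is positive. So $c'$ times this function stays below
$\bar w$, and the claim follows.
\end{proof}

\appendix
\section{A Mean Convex Cone without Gradient Stability}

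\begin{proof}[Proof of Theorem \ref{example}:]
We describe the hypersurfaces as graphs in the $x_1$-direction. Write
$x=(x_1,x')$, let $z$ be the vertical coordinate, and put $\xi=(x',z)\in\R^n$. For
small $\epsilon>0$, define the Lipschitz functions
$$g(\xi)=\epsilon\frac{z^3}{|\xi|^2}-|x'|,\qquad
\tilde g(\xi)=g(\xi)+\frac\epsilon4\jb\xi^{-3}\sin z.$$
For $\xi\ne0$, we have $\epsilon z^2/|\xi|^2\le g_z\le3\epsilon z^2/|\xi|^2$ and
$$\partial_z\left(\jb\xi^{-3}\sin z\right)\ge\jb\xi^{-3}\left(1-\tfrac72z^2\right)
>-4z^2/|\xi|^2.$$
So $g$ and $\tilde g$ are increasing bijections of $\R$ in the variable $z$. The
equations $g(x',k(x))=x_1=\tilde g(x',u_0(x))$ therefore define a cone $k$ and a
continuous function $u_0$.

To verify \eqref{close}, let $\xi=(x',u_0(x))$ and $h=\min\{1,|u_0(x)-k(x)|\}$. The
lower bound for $g_z$ gives
$$\frac{\epsilon h^3}{12(|\xi|+1)^2}\le|g(x',k(x))-g(\xi)|=|\tilde g(\xi)-g(\xi)|
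\le\frac\epsilon4\jb\xi^{-3}.$$
As $|x|\to\infty$, we have $|\xi|\to\infty$, and hence $h\to0$.

From $g\le\epsilon z-\frac12|x'|$, we get $k\ge(x_1+\frac12|x'|)/\epsilon$, with
equality for $x'=0$. So $k$ lies above a linear function. Moreover, no smooth
function touches $k$ from above at a point with $x'=0$. The same is true at points
with $x'\ne0$ and $k=0$, where $k_{x_1}=+\infty$. At all other points, $k$ is smooth.
If $n\ge3$ and $\epsilon$ is small, then
$$a^{ij}(Dg)g_{ij}\le-\frac{n-2}{3|x'|}+\frac{C\epsilon}{|\xi|}<0
\quad\text{for }x'\ne0.$$
Thus the mean curvature vector points into $\{x_1<g\}=\{z>k\}$, and $H[k]\ge0$ in
the viscosity sense.

Let $\Gamma$ and $\tilde\Gamma$ be the Lipschitz solutions with initial data $g$ and
$\tilde g$. They stay within $C\sqrt t$ of these data. By Lemma \ref{comp}, they are
non-decreasing in $z$. The strong maximum principle then gives
$\Gamma_z,\tilde\Gamma_z>0$ for $t>0$. So the flows $\{x_1=\Gamma\}$ and
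$\{x_1=\tilde\Gamma\}$ are the graphs of solutions starting from $k$ and $u_0$. The
first is $U$, by Theorem \ref{main}(i). We call the second $u$.

Fix a unit vector $\omega\in\R^{n-1}$, and let $\xi_j=(j\omega,0)$. The functions
$g(\xi_j+\cdot)+j$ and $\tilde g(\xi_j+\cdot)+j$ converge locally smoothly to
$-\omega\cdot x'$. By (A) and uniqueness, so do their evolutions, on
$\R^n\times[0,\infty)$. Consider
$$F_j(\xi,t)=j^3(\tilde\Gamma-\Gamma)(\xi_j+\xi,t).$$
By Lemma \ref{comp} and \eqref{supers}, $F_j$ is bounded on $B_{j/2}\times[0,T]$ for
each $T$, independently of $j$. It solves a linear equation whose coefficients
converge locally smoothly to those of $\dot F=a^{il}(-\omega,0)F_{il}$. Its initial
data converge to $\frac\epsilon4\sin z$. Schauder estimates and uniqueness of
bounded solutions imply that $F_j\to\frac\epsilon4e^{-t}\sin z$ locally smoothly.

Now fix $t>0$. For large $j$, there are $z_j\to0$ with $\tilde\Gamma=\Gamma$ and
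$j^3(\tilde\Gamma_z-\Gamma_z)\to\frac\epsilon4e^{-t}$ at $(j\omega,z_j,t)$. Since
$\Gamma$ is homothetically expanding and smooth up to time zero near $(\omega,0)$,
$$0<\Gamma_z(j\omega,z_j,t)=\Gamma_z(\omega,z_j/j,t/j^2)
\le g_z(\omega,z_j/j)+Ct/j^2\le Cj^{-2}.$$
Hence also $\tilde\Gamma_z\le Cj^{-2}$ at this point. At the corresponding common
point of the two graphs,
$$U_{x_1}-u_{x_1}=\frac1{\Gamma_z}-\frac1{\tilde\Gamma_z}
=\frac{\tilde\Gamma_z-\Gamma_z}{\Gamma_z\tilde\Gamma_z}\ge cj.$$
Letting $j\to\infty$ completes the proof.
\end{proof}

\end{document}
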